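\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}

\title{The number of segments needed to realize a truncated signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

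\begin{document}

\begin{abstract}
Up to level $k$, the signature of any path in $\R^d$ agrees with that of a piecewise linear path. Lyons and Sidorova asked how many segments this takes. Counting parameters gives the lower bound $\lambda_{d,k}/d$, where $\lambda_{d,k}$ is the dimension of the free nilpotent Lie algebra. We prove that $(1+o(1))\lambda_{d,k}/d$ real segments suffice for every signature, as $d+k\to\infty$ with $k\ge3$. In particular, the filling threshold for piecewise linear paths conjectured by Am\'endola, Friz and Sturmfels is asymptotically correct.
\end{abstract}

\maketitle

\section{Introduction}

The iterated integrals of a path in $\R^d$ form its \emph{signature} \cite{Chen}. If the path consists of segments $v_1,\dots,v_m$, then its signature is the product
\begin{equation}\label{eq:sig}
e^{v_1}e^{v_2}\cdots e^{v_m}
\end{equation}
in the tensor algebra. In practice one keeps only the tensors of order at most $k$. The result lies in the free nilpotent Lie group $G_{d,k}$, whose dimension $\lambda_{d,k}$ is the number of Lyndon words of length at most $k$ in $d$ letters. The following classical fact is known as the Chen--Chow theorem, see \cite[Theorem 7.28]{FV}.

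\begin{theorem}\label{thm:chow}
Every element of $G_{d,k}$ is the truncated signature of a piecewise linear path.
\end{theorem}

This paper is about the quantitative form of Theorem \ref{thm:chow}. Let $\mu(d,k)$ be the least $m$ such that every element of $G_{d,k}$ has the form \eqref{eq:sig} with $v_1,\dots,v_m\in\R^d$. The problem of relating the truncation level to the number of segments was posed by Lyons and Sidorova \cite{LS} in their work on sound compression, and it was taken up by Am\'endola, Friz and Sturmfels \cite{AFS}.

Each segment carries $d$ parameters, so $\mu(d,k)\ge\lambda_{d,k}/d$. There is also a standard upper bound. Let $M(d,k)$ be the least $m$ for which the products \eqref{eq:sig} are Zariski dense. Each new segment raises the dimension until this happens, so $M(d,k)\le\lambda_{d,k}$. A doubling argument, like the one for maximal ranks in \cite{BT}, then gives $\mu(d,k)\le 2M(d,k)$. It is conjectured in \cite[Section 5]{AFS} that $M(d,k)=\lceil\lambda_{d,k}/d\rceil$ for $k\ge3$. Even this conjecture would leave a factor of $2$ between the two bounds on $\mu(d,k)$, because it concerns general signatures and complex segments.

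Related questions have been answered. Piecewise linear paths are reconstructed from the whole signature in \cite{LX}, and from the third level in \cite{PSS} when $m\le d$. The linear span of their signature tensors is determined in \cite{LP}, and short polygons with trivial truncated signature are studied in \cite{FK}. We are not aware of an earlier asymptotic formula for $\mu(d,k)$. We show that the lower bound is the true answer to first order.

\begin{theorem}\label{thm:main}
For every $\eps>0$, all but finitely many pairs $(d,k)$ with $d\ge2$ and $k\ge3$ satisfy
\[
\frac{\lambda_{d,k}}{d}\le\mu(d,k)\le(1+\eps)\frac{\lambda_{d,k}}{d}.
\]
\end{theorem}

Our strategy is to find a path with trivial signature at which the map \eqref{eq:sig} is a submersion. Closing up a path by retracing it would waste half of the segments. Instead we use paths whose signature lies in a small normal subgroup, so that they can be closed up at negligible cost. Section \ref{sec:tools} makes this precise and collects the facts on free Lie algebras that we need.

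In Section \ref{sec:dim} we treat the case in which $d$ is large compared to $k$. There the submersion comes from general position and symmetry. In Section \ref{sec:level} we turn to large $k$, and we show how to fill the Lie algebra with conjugates of one short loop, which we call a \emph{seed}. In Section \ref{sec:seeds} we construct seeds and complete the proof.

\subsection*{Relevance for applications}
Compression schemes \cite{LS} and cubature on Wiener space \cite{LV} need paths with a prescribed truncated signature. A path with $m$ segments is stored as $md$ numbers. Theorem \ref{thm:main} says that this format is asymptotically as compact as the log-signature, with no genericity assumption on the data. Ours is an existence result, and we make no claim about numerical conditioning.

\section{Tangent spaces and free Lie algebras}\label{sec:tools}

Let $d\ge2$ and let $V$ be $\R^d$ or $\C^d$, with basis $e_1,\dots,e_d$. We write $\TT(V)$ for the tensor algebra and $\Lie^j\subseteq V^{\ot j}$ for the degree $j$ part of the free Lie algebra. By Witt's formula, $\ell_j=\dim\Lie^j$ satisfies
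\begin{equation}\label{eq:witt}
\frac{d^j}{2j}\le\ell_j\le\frac{d^j}{j}\qquad\text{and}\qquad \ell_j\ge\frac{d^j-2d^{j/2}}{j}.
\end{equation}
Signatures are always truncated at level $k$. We set $\g=\Lie^1\oplus\dots\oplus\Lie^k$, $G=\exp\g$ and $\lambda=\lambda_{d,k}=\dim\g$. The map $\pi_h$ deletes the terms of degree greater than $h$, and the dilation $\delta_t$ multiplies the terms of degree $j$ by $t^j$. For a homogeneous $Z$, the notation $Z+\cdots$ means $Z$ plus terms of higher degree. The tensor algebra acts on $\g$ by
\[
(x_1\cdots x_j)\cdot Z=[x_1,[x_2,\dots,[x_j,Z]\dots]].
\]
Thus $L\cdot Z=[L,Z]$ for $L\in\g$, and $g\cdot Z=gZg^{-1}$ for $g\in G$.

From now on a \emph{path} is a list $\gamma=(v_1,\dots,v_m)$ of vectors, some of which may be zero. We write $|\gamma|=m$ and denote the signature \eqref{eq:sig} by $\sigma(\gamma)$. Concatenation is written as a product. We set $\gamma^{-1}=(-v_m,\dots,-v_1)$, $\delta_t\gamma=(tv_1,\dots,tv_m)$ and $[\alpha,\gamma]=\alpha\gamma\alpha^{-1}\gamma^{-1}$.

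\begin{definition}
The \emph{tangent space} $T(\gamma)\subseteq\g$ is the set of all $\dot\sigma\,\sigma(\gamma)^{-1}$, where $\dot\sigma$ is in the image of the differential of $\sigma:V^{|\gamma|}\to G$ at $\gamma$.
\end{definition}

The Leibniz rule and the formula for the derivative of the exponential give
\begin{equation}\label{eq:tangent}
T(\gamma\gamma')=T(\gamma)+\sigma(\gamma)\cdot T(\gamma'),\quad
T(\gamma^{-1})=\sigma(\gamma)^{-1}\cdot T(\gamma),\quad
T((v))=\Big(\int_0^1e^{tv}dt\Big)\cdot V.
\end{equation}

\begin{example}\label{ex:tour}
We identify a word $w=w_1\cdots w_l$ in the letters $1,\dots,d$ both with a tensor and with the path $(e_{w_1},\dots,e_{w_l})$. The product $\prod_i(\exp(e_{w_i})-1)=w+\cdots$ is a linear combination of the signatures of the subwords of $w$. Hence the signatures of the words of length at most $l$ span $\TT(V)$ modulo degrees greater than $l$. In particular, the spaces $\sigma(w)\cdot V$ with $|w|\le k-1$ span $\g$.

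The words of length at most $l$ form a tree with at most $2d^l$ vertices. Its depth-first traversal is a path with at most $4d^l$ segments and trivial signature, which we call the \emph{tour of depth $l$}. If we insert a zero segment at the vertex $w$, then the tangent space contains $\sigma(w)\cdot V$.
\end{example}

\begin{definition}
Let $V=\R^d$. A graded ideal $J\subseteq\g$ is \emph{covered by $m$ segments} if there is a polynomial family $\theta(x)$ of real paths with $m$ segments such that $\sigma(\theta(x))\in\exp J$ for all $x$, $\sigma(\theta(0))=1$, and the differential of $\sigma\circ\theta$ at $0$ has image $J$.
\end{definition}

\begin{lemma}\label{lem:closing}
Suppose that $J$ is covered by $m$ segments. If a real path $\Gamma$ satisfies $\sigma(\Gamma)\in\exp J$ and $T(\Gamma)+J=\g$, then $\mu(d,k)\le|\Gamma|+2m$.
\end{lemma}
\begin{proof}
The image of $\sigma\circ\theta$ contains a neighborhood of $1$ in $\exp J$. By dilation, every element of $\exp J$ is the signature of a real path with $m$ segments. Choose such a path $\beta$ with $\sigma(\beta)=\sigma(\Gamma)^{-1}$. Then $\theta(0)\Gamma\beta$ has signature $1$, and its tangent space contains $J+T(\Gamma)=\g$. So the signatures of real paths with $|\Gamma|+2m$ segments fill a neighborhood of $1$ in $G$. By dilation they fill $G$.
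\end{proof}

When we apply Lemma \ref{lem:closing} we use that $\exp J$ is a normal subgroup which acts trivially on $\g/J$. So, modulo $J$, tangent spaces simply add up when we concatenate paths with signatures in $\exp J$.

\begin{lemma}\label{lem:loop}
Let $c$ be a real path with $N\ge1$ segments such that $\log\sigma(c)$ has no terms of degree less than $\omega$, where $\omega\le k$. The ideal $J$ generated by the homogeneous components of $\log\sigma(c)$ is covered by at most $12Nd^{k-\omega}$ segments.
\end{lemma}
\begin{proof}
We have $\dim J\le\sum_{j=\omega}^k\sum_{i=0}^{k-j}d^i\le4d^{k-\omega}$. Let $g(t)=\sigma(\delta_tc)\in\exp J$ and $Z(t)=g'(t)g(t)^{-1}\in J$. Modulo the ideal generated by all the $Z(t)$, the curve $g(t)$ is constant and equal to $1$. That ideal therefore contains $\delta_t\log\sigma(c)$ for all $t$, and so it equals $J$. By Example \ref{ex:tour}, $J$ has a basis of vectors $\sigma(w_i)\cdot Z(t_i)$, where the $w_i$ are words of length at most $k-\omega$. In the tour of depth $k-\omega$, insert the path $(\delta_{t_i+x_i}c)(\delta_{t_i}c)^{-1}$ at the vertex $w_i$. This gives the required family, with at most $4d^{k-\omega}+2N\dim J$ segments.
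\end{proof}

We will often degenerate tangent spaces. For a sequence of subspaces $F_\nu\subseteq\g$, let $\lim F_\nu$ be the space of all limits of convergent sequences $Z_\nu\in F_\nu$. Clearly $\lim(F_\nu+F'_\nu)\supseteq\lim F_\nu+\lim F'_\nu$, and $\dim F_\nu\ge\dim\lim F_\nu$ for large $\nu$.

\begin{remark}\label{rmk:lowest}
Suppose that finitely many vectors $Z_i+\cdots$ lie in $\lim T(c_\nu)$. Since $T(\delta_tc)=\delta_tT(c)$, their lowest terms $Z_i$ lie in $\lim T(\delta_{t_\nu}c_\nu)$, provided that $t_\nu\to0$ slowly enough.
\end{remark}

Next we recall two classical theorems, for which we refer to \cite[Chapters 0 and 2]{Reu}. We denote enveloping algebras by $\UU$.

\begin{theorem}\label{thm:free}\leavevmode
\begin{enumerate}
\item \textup{(Shirshov--Witt)} A graded subalgebra $\fa$ of the free Lie algebra on $V$ is freely generated by any set of homogeneous elements that maps to a basis of $\fa/[\fa,\fa]$.
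\item \textup{(Lazard elimination)} Let $\fa$ be the free Lie algebra on $M\oplus M'$, and let $\fa'$ be the subalgebra generated by $M'$. The map $p\ot Z\mapsto p\cdot Z$ is injective on $\UU(\fa')\ot M$, its image freely generates the ideal $I$ generated by $M$ as a Lie algebra, and $\fa=\fa'\oplus I$.
\end{enumerate}
\end{theorem}

Finally we need a supply of short loops. Call $L\in\Lie^i(\C^d)$ \emph{short} if there is a complex path with at most $i^2$ segments whose signature is $1+L+\cdots$. The product in the next proof is a multiplicative version of Klyachko's idempotent \cite{Kly}. A related cancellation is used for product formulas in \cite{MDK}.

\begin{lemma}\label{lem:short}
For $1\le i\le k$, the short elements span $\Lie^i(\C^d)$.
\end{lemma}
\begin{proof}
Let $\zeta$ be a primitive $i$-th root of unity. For $g\in G$ set $\Phi(g)=g\,\delta_\zeta(g)\cdots\delta_\zeta^{i-1}(g)$. Then $\delta_\zeta\Phi(g)=g^{-1}\Phi(g)g$. Conjugation fixes the lowest term of $\Phi(g)-1$, so the degree of this term is a multiple of $i$. Hence $\Phi(g)=1+L(g)+\cdots$ with $L(g)\in\Lie^i$.

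The shuffle identity \cite[Section 3.1]{Reu} writes a product of entries of $g$, of total order $i$, as a linear combination of entries of the degree $i$ part $g^{(i)}$. So $L(g)=\phi(g^{(i)})$ for a linear map $\phi$ on $V^{\ot i}$. Taking $g=e^L$ shows that $\phi(L)=iL$ for all $L\in\Lie^i$. The tensors $g^{(i)}$ of paths with $i$ segments span $V^{\ot i}$, as one sees from the coefficient of $t_1\cdots t_i$ in $e^{t_1v_1}\cdots e^{t_iv_i}$. For such paths $L(g)$ is short.
\end{proof}

\section{Large dimension}\label{sec:dim}

In this section we work over $\R$, with $k\ge3$. We split $V=V_1\oplus\dots\oplus V_r$ into coordinate subspaces of the same dimension $u$, where $r$ is even and $k<r\le u$. This makes $\g$ multigraded. Let $J$ be the sum of the multihomogeneous components in which some $V_i$ occurs at least twice. It is a graded ideal.

\begin{lemma}\label{lem:repeated}
The ideal $J$ is covered by at most $8k^3d^{k-1}/r+4d$ segments.
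\end{lemma}
\begin{proof}
Take basis vectors $a,a'$ of the same $V_i$, and words $w_1,w_2,w_3$ of total length at most $k-3$. There are at most $k^2d^{k-1}/r$ choices. For each of them consider the paths
\[
w_1\big[a,\;w_2[a',\,w_3\,v\,w_3^{-1}]w_2^{-1}\big]w_1^{-1},\qquad v\in V,
\]
which have at most $8k$ segments. If we replace the displayed $a,a'$ by $sa,s'a'$, then the log-signature is divisible by $ss'$, so it lies in $J$. At $v=0$ the signature is $1$ and the differential is
\[
v\mapsto\sigma(w_1)(e^a-1)\sigma(w_2)(e^{a'}-1)\sigma(w_3)\cdot v.
\]
As in Example \ref{ex:tour}, the span of these vectors contains $w_1aw_2a'w_3\cdot v+\cdots$ for all choices.

These lowest terms span $J$ in degrees at least $3$. Indeed, by the Jacobi identity, a Lie monomial in $z_1,\dots,z_j$ is a combination of terms $p\cdot z_l$, where $l$ is prescribed and $p$ is a product of the other letters. When $j\ge3$ we can choose $z_l$ outside a given pair of letters from the same $V_i$.

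For degree $2$ we add the $d$ families of paths $[a,v]$, where $a$ is a basis vector and $v$ ranges over the summand $V_i$ containing $a$. Concatenating all the families proves the statement.
\end{proof}

Let $W$ be the degree $k$ part of $\g/J$. A \emph{type} is a sequence $\iota=(i_1,\dots,i_{k-1})$ of distinct indices. A \emph{block} of type $\iota$ is a tuple $z=(x_1,\dots,x_{k-2},p_1,\dots,p_r)$ with $x_j\in V_{i_j}$ and $p_j\in V_{i_{k-1}}$. It defines the linear map
\[
A(z):\Big(\bigoplus_{i\notin\iota}V_i\Big)^r\to W,\qquad
(v_1,\dots,v_r)\mapsto\sum_{j=1}^r(x_1\cdots x_{k-2}p_j)\cdot v_j,
\]
whose source has dimension $D=r(r-k+1)u$. We now show that the images of general blocks are almost independent. The proof adapts the stationarity argument for secant varieties of {\AA}dlandsvik \cite{Adl} and of Blomenhofer and Casarotti \cite{BC}.

\begin{lemma}\label{lem:blocks}
The space $W$ is spanned by the images of at most $\dim W/D+r^{k-1}D$ blocks.
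\end{lemma}
\begin{proof}
A \emph{round} consists of one block of each type. Let $S_t$ be the span of the images of the blocks in $t$ general rounds. For a further general block $z$, set $K_t=A(z)^{-1}(S_t)$. The group $\mathcal H$ generated by $\GL(V_1)\times\dots\times\GL(V_r)$ and by the permutations of the summands acts compatibly on rounds and on $W$. So $\dim K_t$ does not depend on the type of $z$.

We claim that if $\dim K_t=\dim K_{t+1}>0$, then $S_t=W$. Under this assumption, omitting any one of $t+1$ general rounds does not change $K_{t+1}$. Exchanging the rounds one at a time, we see that $K_t$ depends only on $z$. Hence $A(z)K_t\subseteq I$, where $I$ is the space of vectors that lie in $S_t$ for a general choice of the rounds. The space $I$ is $\mathcal H$-invariant, and in particular multigraded.

Take a nonzero $(v_1,\dots,v_r)\in K_t$, and an index $i_k\notin\iota$ such that the components $v'_j$ of the $v_j$ in $V_{i_k}$ are not all zero. The $p_j$ are linearly independent, so $\sum_jx_1\ot\dots\ot x_{k-2}\ot p_j\ot v'_j$ is nonzero. The bracket map $V_{i_1}\ot\dots\ot V_{i_k}\to W$ sends this tensor into $I$. Its source is irreducible under $\GL(V_1)\times\dots\times\GL(V_r)$, so $I$ contains its whole image. Permuting the summands gives $I=W$, and the claim follows.

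Let $t_0$ be least with $K_{t_0}\ne0$. Each block in the first $t_0-1$ rounds is injective modulo the images of the other blocks in those rounds. Hence those rounds contain at most $\dim W/D$ blocks. Since $\dim K_t$ is nondecreasing and at most $D$, the claim applies to some $t\le t_0-1+D$. A round has at most $r^{k-1}$ blocks, and the bound follows.
\end{proof}

\begin{theorem}\label{thm:dim}
If $k\ge3$, $d\ge k^{30}$ and $d\to\infty$, then $\mu(d,k)\le(1+o(1))d^{k-1}/k$.
\end{theorem}
\begin{proof}
Let $r=2\lceil d^{1/6}\rceil$. Projecting paths shows that $\mu(d,k)$ is nondecreasing in $d$. Since $(1+r/d)^k\to1$, we may round $d$ up to a multiple of $r$.

Given a block, let $\beta$ be the closed polygon with vertices $0=p_0,p_1,\dots,p_r,p_{r+1}=0$. It lies in a single summand, so $\sigma(\beta)\in\exp J$. By \eqref{eq:tangent}, the space $T(\beta)+J$ contains $v+\frac12[p_j+p_{j+1},v]$ for all $v\in V$ and $0\le j\le r$. As $r$ is even, the differences $p_{j+1}-p_{j-1}$ span $\langle p_1,\dots,p_r\rangle$. Therefore $T(\beta)+J$ contains $[p_j,V]$ for all $j$.

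Let $\alpha=(\Lambda x_1,\dots,\Lambda x_{k-2})$. The path $\alpha\beta\alpha^{-1}$ has at most $r+2k$ segments and its signature lies in $\exp J$. Modulo $J$, its tangent space contains the vectors $\Lambda^{2-k}\sigma(\alpha)\cdot[p_j,v]$, and these converge to $(x_1\cdots x_{k-2}p_j)\cdot v$ as $\Lambda\to\infty$.

Now take the tour of depth $k-2$ with a zero segment at every vertex. Its tangent space maps onto $\pi_{k-1}\g$. Let $\Gamma$ be this tour followed by the paths $\alpha\beta\alpha^{-1}$ of the blocks in Lemma \ref{lem:blocks}. For large $\Lambda$ we get $T(\Gamma)+J=\g$. Since $rd(1-k/r)\le D\le rd$, Lemmas \ref{lem:closing} and \ref{lem:repeated} give
\[
\mu(d,k)\le\frac{1+2k/r}{1-k/r}\cdot\frac{d^{k-1}}{k}+(r+2k)r^kd+6d^{k-2}+\frac{16k^3d^{k-1}}{r}+8d.
\]
We have $k^4/r\to0$, and $r\le d^{1/5}$ for large $d$. The second summand is therefore $O(d^{(k+6)/5})$, which is $O(d^{k-1-1/5})$ because $k\ge3$. So every summand after the first is $o(d^{k-1}/k)$.
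\end{proof}

\begin{remark}
The assumption $k\ge3$ is necessary. The area matrix of a closed polygon with $m$ sides has rank at most $m-1$. Hence $\mu(d,2)\ge d$, whereas $\lambda_{d,2}/d=(d+1)/2$.
\end{remark}

\section{Large level}\label{sec:level}

In this section and the next one, $(d,k)$ runs through a sequence with $k\to\infty$ and $2\le d\le k^{30}$. Inequalities are meant for $k$ large enough. We set $\kappa=\log_dk\ge1/30$.

\begin{definition}\label{def:seed}
A \emph{seed} assigns to each pair of the sequence an integer $N$, an integer $\omega\le k$ and a nonzero real graded subspace $E=\bigoplus_jE_j\subseteq\g$, in such a way that the following hold for some constants $\eps,C>0$.
\begin{enumerate}
\item[(S1)] There are real paths $c_\nu$ with $N$ segments such that $\log\sigma(c_\nu)$ has no terms of degree less than $\omega$, and $E\subseteq\lim T(c_\nu)$.
\item[(S2)] If $E_j\ne0$, then $d^j\le k^C$ and $k^{\eps-1}\le d^{-j}\dim E_j\le k^{-1/2}$.
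\item[(S3)] $\kappa^3=o(N)$ and $Nd^{k-\omega}=o(d^{k-1}/k)$.
\end{enumerate}
\end{definition}

Condition (S2) makes $E$ dense enough to generate almost all of $\g$, while (S3) makes the ideal generated by $\log\sigma(c_\nu)$ negligible. We fix a seed and work over $\C$ until the proof of Theorem \ref{thm:level}.

\begin{definition}
A \emph{pattern} $\Gamma$, its length $|\Gamma|$ and its space $E(\Gamma)$ are defined recursively. The symbol $*$ is a pattern of length $N$, with $E(*)=E$. If $\Gamma,\Gamma'$ are patterns and $\alpha$ is a complex path, then $\Gamma\Gamma'$ and $\alpha\Gamma\alpha^{-1}$ are patterns, of lengths $|\Gamma|+|\Gamma'|$ and $|\Gamma|+2|\alpha|$, with
\[
E(\Gamma\Gamma')=E(\Gamma)+E(\Gamma')\qquad\text{and}\qquad E(\alpha\Gamma\alpha^{-1})=\sigma(\alpha)\cdot E(\Gamma).
\]
A subspace $B\subseteq\Lie^h$ \emph{has cost $m$} if $B\subseteq\lim\pi_hE(\Gamma_\nu)$ for some patterns $\Gamma_\nu$ of length at most $m$.
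\end{definition}

Costs add up under sums of subspaces of the same degree. Let $b$ be the least integer with $d^b\ge k^{2C+40}$, and let $\rho=k^{\eps/2-1}$. Then $b=O(\kappa)=O(\log k)$. By (S2) we have $\dim E\le2k^C$, and $2j<b$ whenever $E_j\ne0$. Our first step moves all the pieces of $E$ to degree $b$, in many independent ways.

\begin{lemma}\label{lem:markers}
There are independent subspaces $M_1,\dots,M_R\subseteq\Lie^b$, all of the same dimension $\tau=(1-o(1))k^3\dim E\le 2k^{C+3}$, such that each has cost $k^3(N+2b^3)$ and $\rho d^b/2\le R\tau\le\rho d^b$.
\end{lemma}
\begin{proof}
Choose a short element $L_j\in\Lie^{b-j}$ for each $j$ with $E_j\ne0$. We first show that $\sum_j[L_j,E_j]$ has cost $N+2b^3$. Let $\alpha_j$ be a path witnessing that $L_j$ is short. Let $\alpha$ be the concatenation of the dilates of the $\alpha_j$ by the factors $\Lambda^{b-j}$, so that $|\alpha|\le b^3$. Fix $j$ and put $q=b-j$. Expanding the product, we find
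\[
\pi_q\sigma(\alpha)=\Lambda^{q^2}L_j+O(\Lambda^{q(q-1)})\qquad\text{as }\Lambda\to\infty.
\]
Indeed, the factors with $b-j'>q$ are trivial in these degrees, and those with $b-j'<q$ are dilated by at most $\Lambda^{q-1}$. Hence $\Lambda^{-q^2}\pi_b(\sigma(\alpha)\cdot Z)\to[L_j,Z]$ for every $Z\in E_j$, as required.

Next we choose the $L_j$. By Theorem \ref{thm:free}, the Lie algebra $\bigoplus_{i\ge j}\Lie^i$ has a free generating set that contains a basis of $E_j$. Let $\fa'$ be generated by the remaining generators. The bracket is injective on $\fa'\ot E_j$. In degree $b-j$, the complementary ideal is contained in $V^{\ot(b-2j)}\cdot E_j$. Therefore
\[
\dim[\Lie^{b-j},E_j]\ge(\ell_{b-j}-d^{b-2j}\dim E_j)\dim E_j.
\]
Let $S'\subseteq\Lie^b$ have dimension at most $2\rho d^b$. By Lemma \ref{lem:short}, $\Lie^{b-j}$ has a basis of short elements. For at least one element $L_j$ of this basis, the image of $[L_j,E_j]$ modulo $S'$ has dimension at least
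\[
\Big(1-\frac{d^{b-2j}\dim E_j}{\ell_{b-j}}-\frac{2\rho d^b}{\ell_{b-j}\dim E_j}\Big)\dim E_j\ge(1-\eta)\dim E_j.
\]
By \eqref{eq:witt} and (S2), we can take $\eta=2b(k^{-1/2}+2k^{-\eps/2})=o(1)$.

Now let $S\subseteq\Lie^b$ have dimension at most $\rho d^b$. We choose the $L_j$ one at a time, taking as $S'$ the sum of $S$ and the spaces $[L_{j'},E_{j'}]$ already chosen. This gives a subspace of dimension $\lceil(1-\eta)\dim E\rceil$ and cost $N+2b^3$ that meets $S$ trivially. Starting from $S=0$, we obtain independent subspaces of this kind until their total dimension exceeds $\rho d^b$. Each $M_i$ is the sum of $k^3$ of them, and $R=\lfloor\rho d^b/\tau\rfloor$.
\end{proof}

The second step sorts the elements of a high level according to the first $M_i$ that they involve. Almost all of them involve some $M_i$, and involve the first such space only once.

\begin{lemma}\label{lem:tiling}
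Let $k/2\le h\le k$. There is a subspace $B_h\subseteq\Lie^h$ of codimension at most $d^hk^{-33}$ that has cost $(1+o(1))\ell_hN/\dim E$, uniformly in $h$.
\end{lemma}
\begin{proof}
Let $\fa=\bigoplus_{i\ge b}\Lie^i$. By Theorem \ref{thm:free} and Lemma \ref{lem:short}, it has a homogeneous free generating set $Y$ whose elements of degree at most $k$ are short. It has another one, $Y'$, that contains bases of $M_1,\dots,M_R$. The words in either set form a basis of $\UU(\fa)\subseteq\TT(V)$, so at most $d^i$ of them have degree $i$.

Let $I_i$ be the ideal of $\fa$ generated by $M_1,\dots,M_i$, with $I_0=0$. By Lazard elimination, $I_i/I_{i-1}$ is the free Lie algebra on $\UU(\fa/I_i)\ot M_i$, and $p\ot Z\mapsto p\cdot Z$ identifies this space with the abelianization of $I_i/I_{i-1}$. Choose a set $P_i$ of words in $Y$ of degree $h-b$ that maps to a basis of $\UU(\fa/I_i)$ in that degree. The sum
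\[
B_h=\sum_{i=1}^R\sum_{p\in P_i}p\cdot M_i
\]
then has dimension $\tau\sum_i|P_i|$. Its codimension is the total dimension, in degree $h$, of $\fa/I_R$ and of the derived algebras of the quotients $I_i/I_{i-1}$.

The derived algebra of $I_i/I_{i-1}$ embeds in the tensor powers of order at least $2$ of $\UU(\fa/I_i)\ot M_i$. So its dimension in degree $h$ is at most the number of words in $Y'$ of degree $h$ that end with a letter of $M_i$ and contain another such letter. This number is at most $k\tau^2d^{h-2b}$. The sum over $i$ is at most $k\tau d^{h-b}\le2d^hk^{-36}$.

To bound $\fa/I_R$, let $y(t)$ be the series that counts the elements of $Y'$ by degree. The Poincar\'e--Birkhoff--Witt theorem gives
\[
1-y(t)=(1-dt)H(t),\qquad\text{where }H(t)=\prod_{j<b}(1-t^j)^{-\ell_j}.
\]
In particular $y(t)$ converges for $|t|<1$. The Hilbert series of $\UU(\fa/I_R)$ is $1/(1-y_R(t))$, where $y_R(t)=y(t)-R\tau t^b$ has nonnegative coefficients. Take $t=(1+\xi)/d$ with $\xi=k^{\eps/4-1}$. Then $t\le3/4$ and $(1+\xi)^b\le2$, so $\log H(t)\le\sum_{j<b}8/j$ and $H(t)=k^{o(1)}$. Hence
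\[
y_R(t)\le1+\xi H(t)-\rho/2\le1-1/k.
\]
The dimension of $\UU(\fa/I_R)$ in degree $h$ is therefore at most $kt^{-h}\le kd^h(1+\xi)^{-k/2}\le d^hk^{-36}$. This proves the bound on the codimension.

It remains to estimate the cost. For $L\in Y$ of degree at most $k$, let $\alpha_L$ be a path witnessing that $L$ is short. For a word $p=L_1\cdots L_s$ of degree at most $k$, the path $\alpha_p=\alpha_{L_1}\cdots\alpha_{L_s}$ has at most $k^2$ segments. Let $P_0$ be the set of words in $Y$ of degree at most $h-2b$. It has at most $2d^{h-2b}$ elements, and it contains all proper subwords of the words in $P_i$. So for $p\in P_i$ the element
\[
\hat p=(\sigma(\alpha_{L_1})-1)\cdots(\sigma(\alpha_{L_s})-1)=p+\cdots
\]
is a linear combination of the $\sigma(\alpha_q)$ with $q\in P_0\cup P_i$.

Let $\Gamma_{i,\nu}$ be patterns that realize the cost of $M_i$. Let $\Gamma_\nu$ be the concatenation of the patterns $\alpha_q\Gamma_{i,\nu}\alpha_q^{-1}$, over all $1\le i\le R$ and $q\in P_0\cup P_i$. Then $E(\Gamma_\nu)\supseteq\hat p\cdot E(\Gamma_{i,\nu})$ for $p\in P_i$. If $\pi_bZ_\nu\to Z\in M_i$, then $\pi_h(\hat p\cdot Z_\nu)\to p\cdot Z$. Thus $B_h$ has cost
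\[
\sum_{i=1}^R(|P_0|+|P_i|)\big(k^3(N+2b^3)+2k^2\big).
\]
By (S3), the second factor is $(1+o(1))\tau N/\dim E$. We conclude because $\tau\sum_{i\ge1}|P_i|\le\ell_h$ and $R\tau|P_0|\le2d^{h-b}=o(\ell_h)$.
\end{proof}

\begin{theorem}\label{thm:level}
For every seed, $\mu(d,k)\le(1+o(1))\lambda N/\dim E$.
\end{theorem}
\begin{proof}
We concatenate one pattern for each $B_h$, in increasing order of $h$. Let $F$ be the space of the pattern built before step $h$. For large $\nu$, the pattern $\Gamma_\nu$ of Lemma \ref{lem:tiling} satisfies
\[
\dim\pi_h(F+E(\Gamma_\nu))\ge\dim(\pi_hF+B_h)\ge\dim\pi_{h-1}F+\dim B_h.
\]
We end with a pattern $\Gamma$ of length at most $(1+o(1))\lambda N/\dim E$, such that $E(\Gamma)$ has codimension at most $2d^{k/2}+2d^kk^{-33}\le3d^kk^{-33}$ in $\g$.

We have $E(\Gamma)=\sum_ig_i\cdot E$, where the $g_i\in G$ depend polynomially on the segments of the conjugating paths. The bound on the codimension is a Zariski open condition on these segments, so we may take them real. By (S1), the same bound holds for $\sum_ig_i\cdot T(c)$ when $c=c_\nu$ with $\nu$ large. Substituting $c$ for $*$ gives a real path $\Gamma'$. If $J$ is the ideal of Lemma \ref{lem:loop}, then $\sigma(\Gamma')\in\exp J$, and $T(\Gamma')+J\supseteq\sum_ig_i\cdot T(c)$ by \eqref{eq:tangent}.

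For a word $w$ of length at most $k-1$, the path $w\,(0)\,w^{-1}$ has trivial signature and at most $2k$ segments, and its tangent space contains $\sigma(w)\cdot V$. By Example \ref{ex:tour}, after prepending at most $3d^kk^{-33}$ such paths to $\Gamma'$ we can apply Lemma \ref{lem:closing}. This gives
\[
\mu(d,k)\le|\Gamma|+6d^kk^{-32}+24Nd^{k-\omega}.
\]
By $d\le k^{30}$ and (S3), the last two terms are $o(d^{k-1}/k)$. They are negligible, because $\dim E\le Nd$ implies $\lambda N/\dim E\ge d^{k-1}/(2k)$.
\end{proof}

\section{Efficient seeds}\label{sec:seeds}

By Theorem \ref{thm:level}, it is enough to find seeds with $\dim E$ close to $Nd$. We start from an almost straight path, which has the right tangent space but is not closed. For $2\le a\le d$ and $i\ge0$, set $y_{a,i}=e_1^i\cdot e_a\in\Lie^{i+1}$. By Lazard elimination, these elements freely generate a Lie algebra.

\begin{lemma}\label{lem:line}
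Let $2s\le k$ and $\gamma_\nu=(e_1+e_2/\nu,\ e_1+2e_2/\nu,\ \dots,\ e_1+se_2/\nu)$. Then $\lim T(\gamma_\nu)$ contains a vector $y_{a,i}+\cdots$ whenever $a=2$ and $i<2s-1$, or $a\ge3$ and $i<s$. There are $ds-1$ such pairs $(a,i)$.
\end{lemma}
\begin{proof}
Let $f_a(t)=e^{te_1}\cdot e_a=\sum_it^iy_{a,i}/i!$. By \eqref{eq:tangent}, the limit contains $\int_{j-1}^jf_a(t)dt$ for $1\le j\le s$. Let $v_j$ be the $j$-th segment and let $g_j$ be the signature of the first $j$ segments. For $1\le j<s$, the space $T(\gamma_\nu)$ contains $g_j\cdot v_j$ and $g_j\cdot v_{j+1}$, hence $g_j\cdot e_2$. So the limit also contains $f_2(j)$.

It is now enough to check that the $s$ integrals determine a polynomial of degree less than $s$, and that together with the $s-1$ evaluations they determine a polynomial of degree less than $2s-1$. If the integrals vanish, then an antiderivative has the $s+1$ zeros $0,\dots,s$. If the evaluations vanish too, then it has $2s$ zeros counted with multiplicity. In both cases it is zero.
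\end{proof}

We close this path by taking iterated commutators. The point is that the signature involves all the outer entries of the commutator, while a typical tangent vector involves only half of them.

\begin{proposition}\label{prop:seed1}
If $\kappa\to\infty$, then there is a seed with $\dim E=(1-o(1))Nd$.
\end{proposition}
\begin{proof}
Let $n=\lceil\sqrt{3\kappa}\rceil$ and $s=\lceil n^{3/2}\rceil$. Define paths $\alpha_1=(e_2)$ and $\alpha_{i+1}=[(e_1),\alpha_i]$. Then $|\alpha_i|=3\cdot2^{i-1}-2$ and $\sigma(\alpha_i)=1+X_i+\cdots$, where $X_i=y_{2,i-1}$ has degree $i$. With $\gamma_\nu$ as in Lemma \ref{lem:line}, set
\[
c_{0,\nu}=\gamma_\nu\qquad\text{and}\qquad c_{i,\nu}=[\alpha_i,c_{i-1,\nu}].
\]
The number $N=|c_{n,\nu}|$ satisfies $2^ns\le N\le2^n(s+3n)$. The logarithm of $\sigma(c_{i,\nu})$ has no terms of degree at most $i(i+1)/2$, so we can take $\omega=\lceil3\kappa/2\rceil$.

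By \eqref{eq:tangent},
\[
T(c_{i,\nu})\supseteq\sigma(\alpha_i)\cdot T(c_{i-1,\nu})+\sigma(c_{i,\nu})\cdot T(c_{i-1,\nu}).
\]
The signatures $\sigma(c_{i,\nu})$ converge as $\nu\to\infty$, and $\sigma(\alpha_i)-\sigma(c_{i,\nu})=X_i+\cdots$. So if $\lim T(c_{i-1,\nu})$ contains $Z+\cdots$, then $\lim T(c_{i,\nu})$ contains $Z+\cdots$ and $[X_i,Z]+\cdots$. By Remark \ref{rmk:lowest}, after dilating the paths $c_{n,\nu}$, the limit of their tangent spaces contains all the vectors
\begin{equation}\label{eq:cube}
(X_{i_t}\cdots X_{i_1})\cdot y_{a,i},\qquad\{i_1<\dots<i_t\}\subseteq\{1,\dots,n\},
\end{equation}
with $(a,i)$ as in Lemma \ref{lem:line}. Discard those for which $y_{a,i}\in\{X_1,\dots,X_n\}$. By Lazard elimination, the remaining $2^n(ds-1-n)=(1-o(1))Nd$ vectors are linearly independent.

The sum of a uniformly random subset of $\{1,\dots,n\}$ has mean $n(n+1)/4=(3/4+o(1))\kappa$ and variance at most $n^3$. The degree of $y_{a,i}$ is at most $2s=o(\kappa)$. By Chebyshev's inequality, all but a fraction $o(1)$ of the remaining vectors \eqref{eq:cube} have degree between $0.7\kappa$ and $0.8\kappa$. Let $E$ be their span.

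Since $d=k^{1/\kappa}$ and $2^n\le k^{n/\kappa}$, we have $Nd=k^{o(1)}$. So $k^{-0.8}\le d^{-j}\dim E_j\le k^{-0.7+o(1)}$ whenever $E_j\ne0$, which gives (S2) with $\eps=1/10$ and $C=1$. Finally, $N\ge2^{\sqrt{3\kappa}}$ and $Nd^{k-\omega}\le d^{k-1}k^{-3/2+o(1)}$, which gives (S3).
\end{proof}

When $\kappa$ is bounded, $d$ tends to infinity. Then we can use a loop in a small subspace, closed up by Theorem \ref{thm:dim}, and vary it only in the transverse directions.

\begin{lemma}\label{lem:averages}
Let $U=\R^u$ with $u\ge2$, and let $m=1+u+\dots+u^{j-1}$. For a general path $(v_1,\dots,v_m)$ in $U$, the tensors
\[
A_i=e^{v_1}\cdots e^{v_{i-1}}\int_0^1e^{tv_i}dt
\]
form a basis of $\TT(U)$ modulo degrees at least $j$.
\end{lemma}
\begin{proof}
Otherwise there is $l<m$ such that $A_{l+1}\in\langle A_1,\dots,A_l\rangle$ for a general path. Apply this to the subpaths of a general path of any length, and multiply on the left by the signature of the preceding segments. We find that every later $A_i$ is in the span of the previous $l$. So the $A_i$ span a space of dimension at most $l$ for a general path, and hence for every path. This is false for the tour of depth $j-1$ with a zero segment at every vertex.
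\end{proof}

\begin{proposition}\label{prop:seed2}
Suppose that $d\ge k^a$ for a constant $a>0$. For every fixed integer $j\ge3$ with $(j-1)a\ge2$, there is a seed with $Nd\le(1+1/j+o(1))\dim E$.
\end{proposition}
\begin{proof}
Let $\eps=\min(a/3,1/10)$ and $u=\lceil d\,k^{(2\eps-1)/(j-1)}\rceil$. Then $u\ge k^{a/2}\to\infty$, $u/d\to0$ and $(u/d)^{j-1}\sim k^{2\eps-1}$. Write $V=U\oplus V'$ with $\dim U=u$. Take the path of Lemma \ref{lem:averages}, and append $\mu(u,j)$ segments in $U$ so that the signature becomes trivial up to level $j$. By Theorem \ref{thm:dim}, the resulting path $c$ has
\[
u^{j-1}\le N\le(1+1/j+o(1))u^{j-1}
\]
segments. We set $\omega=j+1$.

By \eqref{eq:tangent} and Lemma \ref{lem:averages}, the space $T(c)$ contains $p\cdot v+\cdots$ for all $p\in U^{\ot(j-1)}$ and $v\in V'$. By Remark \ref{rmk:lowest}, the space $E=U^{\ot(j-1)}\cdot V'\subseteq\Lie^j$ satisfies (S1). Lazard elimination gives $\dim E=u^{j-1}(d-u)$, which proves the stated inequality. Moreover $d^{-j}\dim E\sim k^{2\eps-1}$, so (S2) holds with $C=30j$. For (S3), note that $\kappa$ is bounded, $N\to\infty$, and
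\[
Nd^{k-\omega}=O(k^{2\eps-1}d^{k-2})=o(d^{k-1}/k).\qedhere
\]
\end{proof}

We can now put the three ranges together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound holds because a polynomial map from $\R^{md}$ onto $G_{d,k}$ needs $md\ge\lambda_{d,k}$. Suppose that the upper bound fails, for some $\eps>0$, along an infinite sequence of distinct pairs. If $d\ge k^{30}$ infinitely often, then $d\to\infty$ along a subsequence, where $\lambda\ge(1-o(1))d^k/k$ by \eqref{eq:witt}. This contradicts Theorem \ref{thm:dim}. So we may assume that $d\le k^{30}$ and $k\to\infty$, and that $\kappa$ either tends to infinity or is bounded. In the first case, Theorem \ref{thm:level} and Proposition \ref{prop:seed1} give a contradiction. In the second case we use Proposition \ref{prop:seed2} instead, with $j$ so large that also $1/j<\eps$.
\end{proof}

In \cite{AFS}, the $k$-th signature tensors of paths with $m$ segments define a projective variety $\mathcal L_{d,k,m}$ of dimension at most $md-1$. It lies in the universal variety $\mathcal U_{d,k}$ of all $k$-th signature tensors, which has dimension $\lambda_{d,k}-1$. The two varieties clearly coincide for $m=\mu(d,k)$, so we obtain the following.

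\begin{corollary}
Let $d\ge2$ and $k\ge3$. As $d+k\to\infty$, the least $m$ such that $\mathcal L_{d,k,m}=\mathcal U_{d,k}$ is $(1+o(1))\lambda_{d,k}/d$.
\end{corollary}

Our results are asymptotic. They do not give the exact value of $\mu(d,k)$ or the exact threshold conjectured in \cite{AFS}, and they do not address the companion conjecture for polynomial paths.

\begin{thebibliography}{MDK26}

\bibitem[\AA dl88]{Adl}
B.~{\AA}dlandsvik.
\newblock Varieties with an extremal number of degenerate higher secant varieties.
\newblock {\em J. Reine Angew. Math.}, 392:16--26, 1988.

\bibitem[AFS19]{AFS}
C.~Am\'endola, P.~Friz, and B.~Sturmfels.
\newblock Varieties of signature tensors.
\newblock {\em Forum Math. Sigma}, 7:e10, 2019.

\bibitem[BC23]{BC}
A.~Taveira Blomenhofer and A.~Casarotti.
\newblock Nondefectivity of invariant secant varieties.
\newblock {\em preprint arXiv:2312.12335}, 2023.

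\bibitem[BT15]{BT}
G.~Blekherman and Z.~Teitler.
\newblock On maximum, typical and generic ranks.
\newblock {\em Math. Ann.}, 362:1021--1031, 2015.

\bibitem[Che57]{Chen}
K.-T. Chen.
\newblock Integration of paths, geometric invariants and a generalized Baker--Hausdorff formula.
\newblock {\em Ann. of Math.}, 65:163--178, 1957.

\bibitem[FK99]{FK}
E.~Falbel and P.-V. Koseleff.
\newblock The number of sides of a parallelogram.
\newblock {\em Discrete Math. Theor. Comput. Sci.}, 3, 1999.

\bibitem[FV10]{FV}
P.~Friz and N.~Victoir.
\newblock {\em Multidimensional stochastic processes as rough paths}.
\newblock Cambridge University Press, 2010.

\bibitem[Kly74]{Kly}
A.~A. Klyachko.
\newblock Lie elements in the tensor algebra.
\newblock {\em Siberian Math. J.}, 15:914--920, 1974.

\bibitem[LP26]{LP}
F.~Lotter and R.~Prei{\ss}.
\newblock Piecewise symmetric tensors.
\newblock {\em preprint arXiv:2607.04712}, 2026.

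\bibitem[LS05]{LS}
T.~Lyons and N.~Sidorova.
\newblock Sound compression: a rough path approach.
\newblock In {\em Proceedings of the 4th International Symposium on Information and Communication Technologies}, 2005.

\bibitem[LV04]{LV}
T.~Lyons and N.~Victoir.
\newblock Cubature on Wiener space.
\newblock {\em Proc. R. Soc. Lond. A}, 460:169--198, 2004.

\bibitem[LX17]{LX}
T.~Lyons and W.~Xu.
\newblock Hyperbolic development and inversion of signature.
\newblock {\em J. Funct. Anal.}, 272:2933--2955, 2017.

\bibitem[MDK26]{MDK}
K.~Murota, J.~W. Dai, and B.~Koczor.
\newblock Product formulae with exponentially improved overhead.
\newblock {\em preprint arXiv:2611.37887}, 2026.

\bibitem[PSS19]{PSS}
M.~Pfeffer, A.~Seigal, and B.~Sturmfels.
\newblock Learning paths from signature tensors.
\newblock {\em SIAM J. Matrix Anal. Appl.}, 40:394--416, 2019.

\bibitem[Reu93]{Reu}
C.~Reutenauer.
\newblock {\em Free Lie algebras}.
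\newblock Oxford University Press, 1993.

\end{thebibliography}

\end{document}
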